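\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Shimura curve of type $(2,3,11)$]{The Mumford-type Shimura curve of $\Delta(2,3,11)$: Jacobians and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

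\begin{abstract}
The triangle groups $\Delta(2,3,n)$, $n=7,9,11$, define Shimura families of abelian varieties of Mumford type, of dimensions $4$, $4$ and $16$. The first two are known to be families of Jacobians. We prove that the third is not contained in the Torelli locus. For all three, we give explicit K3 surfaces with real multiplication whose Kuga--Satake varieties are isogenous to powers of the fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This article settles two questions left open by Bouchet, Hanselman, Pieper and Schiavone \cite{BHPS} about the Shimura curves attached to the triangle groups $\Delta(2,3,n)$.

Write $T_g\subset \Ac_g$ for the closure of the locus of Jacobians. The Coleman--Oort conjecture predicts that for large $g$ no special subvariety of positive dimension lies in $T_g$ and contains the Jacobian of a smooth curve. A recent preprint of Chen \cite{Chen} proves this for $g\geq 1000$, while all known examples have $g\leq 7$.

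Mumford \cite{Mumford} constructed Shimura curves whose generic fiber has endomorphism ring $\Z$. For $n=7,9,11$ the group $\Delta(2,3,n)$ gives such a curve $\calX_n$. The main theorem of \cite{BHPS} states that $\calX_7$ and $\calX_9$ lie in $T_4$, and gives equations for the corresponding families of curves $C_{7,t}$ and $C_{9,t}$.

The curve $\calX_{11}$ lies in $\Ac_{16}$. Theorems of Lu--Zuo \cite{LuZuo} and Lu--Tan--Zuo \cite{LuTanZuo} would exclude it from $T_{16}$. However, the family $C_{9,t}$ contradicts the second of these, as well as an inequality used to prove the first \cite[\S4]{BHPS}. With its coefficient corrected, that inequality does not exclude $\calX_{11}$ (Remark \ref{rem:check}). Our first result decides the question.

\begin{thm}\label{thm:torelli}
The curve $\calX_{11}$ is not contained in $T_{16}$. This holds for every choice of invariant principally polarized lattice in Mumford's construction.
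\end{thm}

Galluzzi \cite{Galluzzi} attached K3 surfaces to fourfolds of Mumford type by transcendental means. The problem of finding these surfaces explicitly for $\calX_7$ and $\calX_9$, and of finding an analogue for $\calX_{11}$, is raised in \cite[\S5.2]{BHPS}. Our second result solves it with a single equation.

Let $t$ be the coordinate on $\calX_n$ for which the elliptic points of orders $2$, $3$, $n$ are $0$, $\infty$, $1$, and let $A_{n,t}$ be the fiber over $t$. Thus $A_{n,t}$ is isogenous to $\Jac(C_{n,t})$ for $n=7,9$. Let $D_n$ be the polynomial defined by $D_n(w+w^{-1})=w^n+w^{-n}$.

\begin{thm}\label{thm:K3}
Let $n\in\{7,9,11\}$, let $K=\Q(\zeta_n)^+$ and $d=[K:\Q]$. For $t\in\C\setminus\{0,1\}$ the equation
\begin{equation}\label{eq:K3}
S_{n,t}:\quad y^2=x^3-3x-2+(t-1)\bigl(D_n(z)-2\bigr)
\end{equation}
defines a K3 surface. Suppose that $t$ is not a CM point of $\calX_n$. Then:
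\begin{enumerate}
\item[i)] the transcendental part of $H^2(S_{n,t},\Q)$ has dimension $3d$ and real multiplication by $K$, so the Picard number is $13$, $13$, $7$ for $n=7,9,11$;
\item[ii)] its Kuga--Satake variety is isogenous to $A_{n,t}^{32}$ for $n=7,9$, and to $A_{11,t}^{512}$ for $n=11$.
\end{enumerate}
\end{thm}

These results fall short of the general problems behind them. We do not determine all Shimura curves of Mumford type in the Torelli locus, even for $g=16$, and we prove no new case of the Hodge conjecture. See Section \ref{sec:future}.

To prove Theorem \ref{thm:torelli} we count the hyperelliptic fibers of a hypothetical family of curves. Koszul cohomology bounds their number from above, and the Miyaoka--Yau inequality bounds it from below. This comparison is the strategy of \cite{Chen}. It refines that of \cite{LuZuo}, and the use of Koszul cohomology for slope inequalities goes back to Konno \cite{Konno}.

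To make the comparison work in genus $16$, we attach a ribbon to each hyperelliptic fiber, as in Fong \cite{Fong}, and let its Clifford index enter both bounds. If the index is small, an elementary modification of the cotangent bundle improves the Miyaoka--Yau inequality. If it is large, Deopurkar's theorem on ribbons \cite{Deopurkar} improves the Koszul bound.

In Theorem \ref{thm:K3}, the idea of producing real multiplication by a base change along $D_n$ is due to van Geemen and Sch\"utt \cite{vGS}. The identification of the periods is a form of Clausen's identity.

\subsection{Organization of the article}

Section \ref{sec:background} fixes notation and recalls the facts on ribbons that we need. In Section \ref{sec:ineq} we prove two inequalities valid for any Shimura curve of Mumford type in $T_{16}$. The two theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:future} lists what remains open. We work over $\C$, and no computer calculation is used.

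\section{Background}\label{sec:background}

\subsection{Abelian varieties of Mumford type}\label{subsec:mumford}

Let $K$ be a totally real field of odd degree $d\geq3$. Let $\mathbf B$ be a quaternion algebra over $K$, split at exactly one real place, such that $\Cor_{K/\Q}(\mathbf B)$ is split. The group $G$ of elements of reduced norm $1$ has a rational symplectic representation $V$ with
\[
G_\C=\SL_2^d,\qquad V_\C=V_1\otimes\cdots\otimes V_d ,
\]
where $V_i$ is the standard representation of the $i$th factor. We let $i=1$ correspond to the split place. Each point of the upper half-plane $\calH$ defines a Hodge structure of weight one on $V_1$, and hence on $V$.

Let $\Lambda\subset V$ be a lattice on which a multiple of the symplectic form is unimodular. Let $\Gamma\subset G(\Q)$ be an arithmetic group that preserves $\Lambda$ and acts trivially on $\Lambda/3\Lambda$. Then $C=\Gamma\backslash\calH$ is a compact curve carrying a family of principally polarized abelian varieties of dimension $g=2^{d-1}$, whose very general fiber is simple. The Hodge bundle is
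\begin{equation}\label{eq:hodge}
L\otimes U,\qquad L^{2}\cong\Omega^1_C ,
\end{equation}
where $L=V_1^{1,0}$ and $U$ is the flat unitary bundle defined by $V_2\otimes\cdots\otimes V_d$. At each point, the derivative $P:H^{1,0}\to H^{0,1}$ of the period map is the tensor product of an isomorphism $V_1^{1,0}\to V_1^{0,1}$ with the identity of $U$.

\subsection{Decomposable fibers}

\begin{lem}\label{lem:cube}
Let $d=5$, and suppose that a fiber is a product $A'\times A''$ of nonzero principally polarized abelian varieties. Then the block $H^{1,0}(A')\to H^{0,1}(A'')$ of $P$ is nonzero. If it has rank one, then $A'$ or $A''$ is an elliptic curve. Moreover, the fiber contains at most one elliptic curve as an abelian subvariety.
\end{lem}

\begin{proof}
The Hodge group of the fiber comes from a proper connected reductive $\Q$-subgroup $H\subset G$. The group $H_\C$ contains a maximal torus of the first factor, and by Galois conjugation a maximal torus of each factor. It is therefore a product of subgroups of the factors. These subgroups are Galois conjugate, so $H$ is a maximal torus.

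The weights of $H$ on $V$ have multiplicity one and form the vertices of the cube $\{\pm1\}^5$. The Galois group acts by symmetries of the cube, is transitive on the five directions, and contains $-1$. The factor $A'$ corresponds to a Galois-stable set $\Sigma$ of vertices, and we may assume $|\Sigma|\leq16$.

The map $P$ changes the first coordinate of a weight from $+1$ to $-1$. If the block has rank $r$, then exactly $2r$ edges in the first direction leave $\Sigma$, because $\Sigma=-\Sigma$. By transitivity, $10r$ edges leave $\Sigma$ in total, so $r>0$. The edge-isoperimetric inequality for the cube \cite{Harper} gives
\[
10r\geq|\Sigma|\,(5-\log_2|\Sigma|).
\]
The right side is at least $12$ for $4\leq|\Sigma|\leq16$. Hence $r=1$ forces $|\Sigma|=2$.

Finally, suppose that $\{\pm\varepsilon\}$ and $\{\pm\varepsilon'\}$ are both Galois-stable. The set of coordinates in which $\varepsilon$ and $\varepsilon'$ differ is then stable up to complementation. Since $5$ is odd it is stable, and transitivity gives $\varepsilon'=\pm\varepsilon$.
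\end{proof}

\subsection{Triangle groups}

For $n\in\{7,9,11\}$ take $K=\Q(\zeta_n)^+$, and let $\mathbf B$ be ramified exactly at $d-1$ real places. Let $\calO^1$ be the group of norm one units of a maximal order. Then $\calO^1/\{\pm1\}$ is the triangle group $\Delta(2,3,n)$ \cite{Takeuchi}. We put $\calX_n=\Delta(2,3,n)\backslash\calH$. Every $\calO^1$-stable lattice $\Lambda$ as above defines a map $\calX_n\to\Ac_g$.

\subsection{Syzygies and ribbons}

Let $F$ be a smooth curve of genus $g$, and let $M_F$ be the kernel of $H^0(\omega_F)\otimes\calO_F\to\omega_F$. For $1\leq p<g$, the Koszul group $K_{p-1,2}(F,\omega_F)$ is dual to the cokernel of the injection $\bigwedge^pH^0(\omega_F)^\vee\to H^0(\bigwedge^pM_F^\vee)$. Thus
\begin{equation}\label{eq:Np}
K_{p-1,2}(F,\omega_F)=0\iff h^0\Bigl(F,{\textstyle\bigwedge^p}M_F^\vee\Bigr)=\binom gp .
\end{equation}
For $p=1$ this holds whenever $F$ is not hyperelliptic, by Max Noether's theorem.

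A \emph{ribbon} is a scheme $R$ with $R_{\mathrm{red}}=\PP^1$ whose nilradical has square zero and is invertible on $\PP^1$. If $R$ has arithmetic genus $g\geq 2$, then
\[
\Omega^1_R|_{\PP^1}\cong\calO(-j-2)\oplus\calO(-j'-2),\qquad 0\leq j\leq j',\quad j+j'=g-1 .
\]
The integer $j$ is the \emph{Clifford index} of $R$ \cite{BE}. The following statement is part of a conjecture of Bayer and Eisenbud.

\begin{thm}[Deopurkar \cite{Deopurkar}]\label{thm:ribbon}
If $R$ has Clifford index $j$, then $K_{p-1,2}(R,\omega_R)=0$ for $1\leq p\leq j$.
\end{thm}

\section{Two inequalities in genus $16$}\label{sec:ineq}

Throughout this section $d=5$, and we assume that the image of $C$ lies in $T_{16}$.

\subsection{The family of curves}

Stable curves of compact type with level $3$ structure have a fine moduli space, and its Torelli map is proper. Pull this map back to $C$, and let $B$ be the normalization of an irreducible component dominating $C$. We obtain a family of stable curves over $B$. Its general fiber is smooth, since the very general Jacobian is simple.

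By Torelli's theorem, $\pi:B\to C$ has degree at most $2$, and degree $1$ if the general fiber is hyperelliptic. If the degree is $2$, negating the level structure gives an involution $\iota$ of the family that covers the involution of $B$. Over a ramification point, $\iota$ acts as $-1$ on the Jacobian of the fiber.

\begin{lem}\label{lem:fibers}
Every singular stable fiber consists of an elliptic curve and a smooth curve of genus $15$ meeting at one node. The node has local equation $xy=s^e$, where $s$ is a parameter on $B$ and $e\in\{1,2\}$ is the ramification index of $\pi$.
\end{lem}

\begin{proof}
We first show that a node gives a block of rank at most one, following \cite[Lemma 3.1]{Chen}. Give each edge of the dual tree a length equal to the thickness of the node. Let $v,w$ be components of positive genus at distance $m$. The corresponding block of the period matrix has the expansion
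\[
c\,s^m\,\mathrm{ev}_v\otimes\mathrm{ev}_w+O(s^{m+1}),
\]
where $\mathrm{ev}_v$ and $\mathrm{ev}_w$ evaluate holomorphic forms at the two ends of the path, and $c\neq0$ if $v$ and $w$ are adjacent \cite{Fay, HuNorton}.

The period matrix is a function on $C$, so its variation begins with $s^eP$. Adjacent components of positive genus are therefore at distance at least $e$. It follows that a pair $v,w$ contributes to $P$ only if it is joined by one edge of length $e$, or by two edges of length $1$ through a rational component.

Now cut the tree at an edge issuing from a component $v$ of positive genus. Every contributing pair separated by the cut contains $v$, with the same factor $\mathrm{ev}_v$. So the block of $P$ across the cut has rank at most one. By Lemma \ref{lem:cube}, the cut separates the unique elliptic curve in the Jacobian from its complement.

The leaves of a stable tree have positive genus. By what we just proved, the Jacobian of each leaf is either this elliptic curve or its complement. Hence there are exactly two leaves, of genera $1$ and $15$, and stability allows no other component. The edge has length $e$ because the block is nonzero.
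\end{proof}

Let $f:X\to B$ be the minimal resolution of the stable model, and write $\omega=\omega_{X/B}$. We denote the pullbacks of $L$ and $U$ to $B$ by the same letters, and put $\ell=\deg_BL>0$. Define
\begin{align*}
h&=\#\{\text{smooth fibers over ramification points of }\pi\},\\
a&=\#\{\text{singular fibers with }e=1\},\\
b&=\#\{\text{singular fibers with }e=2\}.
\end{align*}
The fibers counted by $h$ are hyperelliptic. In a fiber counted by $b$, the component of genus $15$ is hyperelliptic, and on $X$ it is joined to the elliptic component by a $(-2)$-curve. Riemann--Hurwitz, \eqref{eq:hodge} and Noether's formula give
\begin{equation}\label{eq:numbers}
\deg\Omega^1_B=2\ell+h+b,\qquad \deg f_*\omega=16\ell,\qquad \omega^2=192\ell-a-2b .
\end{equation}
We also have $K_X^2=\omega^2+60\deg\Omega^1_B$ and $c_2(X)=30\deg\Omega^1_B+a+2b$. Therefore
\begin{equation}\label{eq:defect}
3c_2(X)-K_X^2=30h+4a+38b-132\ell .
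\end{equation}

\begin{lem}\label{lem:nonhyp}
The general fiber of $f$ is not hyperelliptic.
\end{lem}

\begin{proof}
Otherwise $h=b=0$. The Cornalba--Harris relation for hyperelliptic families \cite{CH} then reads $132\deg f_*\omega=60a$, so $a=176\ell/5$.

Let $E$ be the sum of the $a$ elliptic components. They are disjoint and have self-intersection $-1$. The divisor $K_X+E$ is nef, so the logarithmic Miyaoka--Yau inequality \cite{Miyaoka84} gives
\[
K_X^2+a=(K_X+E)^2\leq3\,e(X\setminus E)=3c_2(X).
\]
By \eqref{eq:defect} this says $a\geq44\ell$, a contradiction.
\end{proof}

\subsection{A refined Miyaoka--Yau inequality}

\begin{lem}\label{lem:ribbon}
Let $F$ be a fiber counted by $h$, with hyperelliptic map $\varphi:F\to\PP^1$. The corresponding fiber $R$ of $X/\iota\to C$ is a ribbon of genus $16$. Let $j(F)$ be its Clifford index. Then:
\begin{enumerate}
\item[i)] $\Omega^1_X|_F\cong\varphi^*\calO(j(F))\oplus\varphi^*\calO(15-j(F))$;
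\item[ii)] the general fiber of $f$ satisfies $K_{p-1,2}=0$ for $1\leq p\leq j(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Away from the Weierstrass points of $F$ the quotient map is \'etale, and $R$ is given by $s^2=0$. Near a Weierstrass point, choose coordinates with $\iota(y,s)=(-y,-s)$. The invariants are generated by $x=y^2$, $z=ys$ and $s^2$, and $R$ is the curve $z^2=0$ in the $(x,z)$-plane. So $R$ is a ribbon, and it has genus $16$ by flatness.

Since $d(s^2)$ vanishes along $F$, pulling back forms defines a map
\[
\varphi^*(\Omega^1_R|_{\PP^1})\longrightarrow\Omega^1_X|_F .
\]
It is an isomorphism away from the Weierstrass divisor $W$. Near a point of $W$ it sends $dx$ to $2y\,dy$ and $dz$ to $y\,ds$. Its image is therefore $\Omega^1_X|_F(-W)$. As $\calO_F(W)\cong\varphi^*\calO(17)$, this proves i).

Part ii) follows from Theorem \ref{thm:ribbon} and the semicontinuity of Koszul cohomology, applied near $R$ to the flat family of Gorenstein curves $X/\iota\to C$.
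\end{proof}

\begin{prop}\label{prop:MY}
We have
\[
132\,\ell\leq6\sum_Fj(F)+4a+38b ,
\]
where the sum runs over the fibers counted by $h$.
\end{prop}

\begin{proof}
We use Miyaoka's inequality in the following form \cite{Miyaoka77}: if $\mathcal F\subset\Omega^1_X$ is locally free of rank two and $\det\mathcal F$ is semiample, then $c_1(\mathcal F)^2\leq3c_2(\mathcal F)$.

Let $\mathcal F$ be the kernel of the surjection $\Omega^1_X\to\bigoplus_F\varphi^*\calO(j(F))$ given by Lemma \ref{lem:ribbon}. Its determinant is the tensor product of $\omega$ with the pullback of a line bundle of degree $2\ell+b>0$ on $B$. Now $\omega$ is nef and is relatively ample on the stable model. So $\det\mathcal F$ is pulled back from an ample bundle on the stable model, and is semiample.

The Chern classes of the elementary modification are
\[
c_1(\mathcal F)^2=K_X^2-60h,\qquad c_2(\mathcal F)=c_2(X)-30h+2\sum_Fj(F).
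\]
Miyaoka's inequality and \eqref{eq:defect} give the result.
\end{proof}

\subsection{The Koszul inequalities}

\begin{prop}\label{prop:koszul}
Let $p\in\{1,3,4\}$, and suppose that the general fiber of $f$ satisfies $K_{p-1,2}=0$. Then
\begin{align}
118\,\ell&\geq14h+3a+18b&&\text{if }p=1,\label{eq:p1}\\
9036\,\ell&\geq1260h+247a+1572b&&\text{if }p=3,\label{eq:p3}\\
32747\,\ell&\geq5005h+936a+6149b&&\text{if }p=4.\label{eq:p4}
\end{align}
In particular, \eqref{eq:p1} always holds.
\end{prop}

\begin{proof}
We compute the degree of a derived direct image by Riemann--Roch, and compare it with the torsion forced by the special fibers.

\emph{The base locus.} The relative canonical system has base points only at the nodes of the stable model. Consider a node $xy=s^e$. Its vanishing cycle is null-homologous, so a section of $f_*\omega$ has zero period on it. The section thus has the form
\[
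\bigl(x\,\alpha(x,s)+y\,\beta(y,s)\bigr)\frac{dx}x .
\]
Both components have positive genus, so $\alpha(0,0)$ and $\beta(0,0)$ can be prescribed arbitrarily. The base ideal is therefore $(x,y)$. For $e=1$ this is the maximal ideal. For $e=2$ it pulls back to the ideal of the $(-2)$-curve.

Let $\wt f:\wt X\to B$ be obtained by blowing up the $a$ nodes with $e=1$. Let $Z_1$ be the sum of the exceptional curves, and $Z_2$ the sum of the $b$ curves of self-intersection $-2$ described above. Put $A=\omega\otimes L^{-1}(-Z_1-Z_2)$. Then $\wt f_*A=U$, and there is an exact sequence of vector bundles
\[
0\to M\to\wt f^*U\to A\to0 .
\]
On a fiber component of positive genus, $A$ restricts to the canonical bundle and $U$ surjects onto its sections.

\emph{Riemann--Roch.} Write $\wt\omega=\omega(Z_1)$ for the relative canonical bundle of $\wt X$. From \eqref{eq:numbers},
\[
A^2=132\ell-2a-4b,\qquad A\cdot\wt\omega=162\ell-2b .
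\]
Hence
\begin{align*}
\deg R\wt f_*A^q&=16\ell+\tfrac12\bigl(q^2A^2-qA\cdot\wt\omega\bigr)\\
&=(66q^2-81q+16)\ell-q^2a-(2q^2-q)b .
\end{align*}
Let $\mathcal N=\bigwedge^pM\otimes A$. In the Grothendieck group,
\[
[\mathcal N]=\sum_{q=1}^{p+1}(-1)^{q-1}\Bigl[{\textstyle\bigwedge^{p+1-q}}U\otimes A^q\Bigr].
\]
Put $\sigma_k=\sum_{q=1}^{p+1}(-1)^{q-1}\binom{16}{p+1-q}q^k$. Expanding $(1+T)^{16}/(1+T)^i$ for $i=1,2,3$ gives
\[
\sigma_0=\binom{15}p,\qquad\sigma_1=\binom{14}p,\qquad\sigma_2=2\binom{13}p-\binom{14}p .
\]
Since $\deg U=0$, we obtain
\begin{equation}\label{eq:RR}
\deg R\wt f_*\mathcal N=(66\sigma_2-81\sigma_1+16\sigma_0)\ell-\sigma_2a-(2\sigma_2-\sigma_1)b .
\end{equation}

\emph{An upper bound for the degree.} The sheaf $\wt f_*\mathcal N$ is contained in the flat unitary bundle $\bigwedge^pU\otimes U$, so it has degree at most $0$. By relative duality,
\[
(R^1\wt f_*\mathcal N)^\vee\cong L\otimes\wt f_*\Bigl({\textstyle\bigwedge^p}M^\vee(2Z_1+Z_2)\Bigr).
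\]
There is a natural map from $\bigwedge^pU^\vee$ to the last direct image, and we claim that it is injective on every fiber. Indeed, each fiber of $\wt f$ has a component of genus at least $15$. An element of $\bigwedge^pU^\vee$ that vanishes on $\bigwedge^pM$ along this component is divisible by all the corresponding evaluation functionals. These span a space of dimension at least $15>p$, so the element is zero.

By hypothesis and \eqref{eq:Np}, the two bundles have the same rank. The map is therefore an isomorphism. If $\tau$ denotes the length of the torsion of $R^1\wt f_*\mathcal N$, it follows that
\begin{equation}\label{eq:upper}
\deg R\wt f_*\mathcal N\leq\binom{16}p\ell-\tau .
\end{equation}

\emph{A lower bound for the torsion.} The formation of $R^1\wt f_*$ commutes with base change. So a fiber $F$ contributes at least $h^1(F,\mathcal N)-\binom{16}p$ to $\tau$.

The components $F'\subset F$ of positive genus are disjoint on $\wt X$, and $H^1$ is right exact on curves. Thus $h^1(F,\mathcal N)$ is at least the sum of the numbers $h^1(F',\mathcal N)=h^0(F',\bigwedge^pM^\vee)$. We evaluate these, writing $H$ for the hyperelliptic line bundle.
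\begin{itemize}
\item If $F'$ is hyperelliptic of genus $16$, then $M^\vee|_{F'}\cong H^{\oplus15}$. The number is $(p+1)\binom{15}p$.
\item If $F'$ is elliptic, then $M|_{F'}$ is trivial. The number is $\binom{15}p$.
\item If $F'$ has genus $15$, the number is at least $\binom{16}p$, by the injectivity proved above.
\item If $F'$ is hyperelliptic of genus $15$, then $M^\vee|_{F'}\cong\calO\oplus H^{\oplus14}$. The number is $(p+1)\binom{14}p+p\binom{14}{p-1}$.
\end{itemize}
This gives $\tau\geq\tau_hh+\tau_aa+\tau_bb$, with the following values.
\begin{center}
\begin{tabular}{c||c|c|c|c||c|c|c}
$p$&$\binom{16}p$&$\sigma_0$&$\sigma_1$&$\sigma_2$&$\tau_h$&$\tau_a$&$\tau_b$\\[2pt]\hline
$1$&$16$&$15$&$14$&$12$&$14$&$15$&$28$\\
$3$&$560$&$455$&$364$&$208$&$1260$&$455$&$1624$\\
$4$&$1820$&$1365$&$1001$&$429$&$5005$&$1365$&$6006$
\end{tabular}
\end{center}
Combining \eqref{eq:RR} and \eqref{eq:upper}, we find
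\[
\Bigl(\tbinom{16}p-66\sigma_2+81\sigma_1-16\sigma_0\Bigr)\ell\geq\tau_hh+(\tau_a-\sigma_2)a+(\tau_b-2\sigma_2+\sigma_1)b .
\]
These are the three inequalities. The hypothesis for $p=1$ holds by Lemma \ref{lem:nonhyp}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The curve $\calX_{11}$ is not in the Torelli locus}

Suppose that $\calX_{11}$ maps into $T_{16}$ for some lattice $\Lambda$. We apply Section \ref{sec:ineq} with $\Gamma$ the kernel of the action of $\calO^1$ on $\Lambda/3\Lambda$. Then $C\to\calX_{11}$ is a Galois cover, with ramification indices $2$, $3$, $11$ over the elliptic points $P_2$, $P_3$, $P_{11}$. Write its degree as $66m$.

\begin{lem}\label{lem:order2}
The map $\pi$ is ramified over every point of $C$ above $P_2$.
\end{lem}

\begin{proof}
Let $w$ be the Cayley coordinate on a small disk around such a point. The stabilizer in $\calO^1$ contains an element $\gamma$ with $\gamma^2=-1$. The element $-1\in\calO^1$ acts on $V$ by $(-1)^5$. So $\gamma$ gives an automorphism of the polarized abelian scheme over the disk that covers $w\mapsto-w$ and has square $-1$.

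If $\pi$ were unramified, this abelian scheme would be the Jacobian of a family of curves $X_w$ over the disk. For small $w\neq0$ these curves are smooth and not hyperelliptic. By Torelli's theorem, exactly one of $\pm\gamma$ is induced by an isomorphism $X_w\to X_{-w}$. The sign is constant on the punctured disk. The composite $X_w\to X_{-w}\to X_w$ thus induces $(\pm\gamma)^2=-1$, so $X_w$ is hyperelliptic. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
By Lemma \ref{lem:order2}, $\pi$ has degree $2$. Hence
\[
\ell=\deg\Omega^1_C=66m\Bigl(1-\frac12-\frac13-\frac1{11}\Bigr)=5m .
\]
The group $\calO^1$ acts on $B$ and on the family of curves by changing the level structure. So all fibers above a given point of $\calX_{11}$ are of the same kind.

There are $33m$, $22m$ and $6m$ points of $C$ above $P_2$, $P_3$ and $P_{11}$, and $66m$ above any other point. Each branch point of $\pi$ contributes $1$ to $h$ or to $b$. Each other point of $C$ with singular fibers contributes $2$ to $a$.

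Inequality \eqref{eq:p1} reads
\[
14h+3a+18b\leq590m .
\]
Since $18\cdot33=594$, the fibers above $P_2$ are smooth. They contribute $462m$ to the left side, leaving $128m$. Ramified or singular fibers above a point other than $P_2$ and $P_{11}$ would contribute at least $3\cdot44m=132m$, so there are none. Depending on the fibers above $P_{11}$, four possibilities remain:
\[
\frac1m(h,a,b)\in\{(33,0,0),\ (33,12,0),\ (39,0,0),\ (33,0,6)\}.
\]
Let $j$ be the largest of the Clifford indices $j(F)$. Proposition \ref{prop:MY} gives
\begin{equation}\label{eq:j}
660m\leq6jh+4a+38b .
\end{equation}

In the first two cases, \eqref{eq:j} gives $198j\geq612$, so $j\geq4$. By Lemma \ref{lem:ribbon}, inequality \eqref{eq:p4} applies. It yields
\[
163735m=32747\ell\geq5005\cdot33m=165165m ,
\]
which is false.

In the last two cases, \eqref{eq:j} gives $234j\geq660$ and $198j\geq432$ respectively. So $j\geq3$ and \eqref{eq:p3} applies. Its left side is $45180m$, while its right side is $49140m$ and $51012m$ respectively. This contradiction completes the proof.
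\end{proof}

\begin{rem}\label{rem:check}
Inequality \eqref{eq:p1} is the inequality of \cite{LuZuo} discussed in \cite{BHPS}, with the coefficient $2(g-2)$ of the hyperelliptic term replaced by $g-2$. All four cases above satisfy it. In genus $4$ the same computation gives $34\ell\geq2h+3a$ when $b=0$. The family $C_{9,t}$ has $(h,a)=(9\ell,4\ell)$ and satisfies this, as it must.
\end{rem}

\subsection{The K3 surfaces}

Fix $n\in\{7,9,11\}$ and put $u=1-t$. The projection to $z$ makes \eqref{eq:K3} a minimal Weierstrass fibration whose coefficients have degrees $0$ and $n$. As $7\leq n\leq11$, its minimal resolution is a K3 surface.

The fibration is the pullback of the rational elliptic surface
\[
y^2=x^3-3x-2-s
\]
along $s=u(D_n(z)-2)$. Let $\mathcal E$ be the local system $H^1$ of the fibers of this rational surface. Its monodromy is unipotent and nontrivial at $s=0$ and $s=-4$, and has eigenvalues $e^{\pm\pi i/3}$ at $\infty$.

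The map $z\mapsto D_n(z)-2$ is branched over $0$, $-4$ and $\infty$ and has dihedral monodromy. The direct image of $\Q$ under it is $\bigoplus_{m\mid n}\rho_m$, where $\rho_m$ first appears for $D_m$. We have
\[
\rho_n\otimes\C=\bigoplus_{k\in(\Z/n)^\times/\pm1}\rho_{n,k} ,
\]
where $\rho_{n,k}$ has rank two, with reflections at $0$ and $-4$ and eigenvalues $\zeta_n^{\pm k}$ at $\infty$.

Accordingly, the orthogonal complement in $H^2(S_{n,t},\Q)$ of the zero section and the fiber components is the direct sum of the Hodge structures
\[
W_m=H^1\bigl(\PP^1_s,\ j_*(\mathcal E(s)\otimes\rho_m(s/u))\bigr),\qquad m\mid n .
\]
Here $j_*$ denotes extension across the singular points. If $m<n$ then $m\leq3$. Since $D_n=D_m\circ D_{n/m}$, the summand $W_m$ is then pulled back from a rational elliptic surface, so it consists of algebraic classes. Thus $W_n$ contains the transcendental part.

Let $\mathbf B^0$ be the space of elements of trace zero in $\mathbf B$. The adjoint action makes it a variation of Hodge structure of weight zero over $\PP^1_t\setminus\{0,1,\infty\}$. Let $\eta$ be the quadratic character ramified at $t=0$ and $t=\infty$.

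\begin{prop}\label{prop:VHS}
There is an isomorphism $W_n(1)\cong\mathbf B^0\otimes\eta$ of variations of rational Hodge structure over $\PP^1_t\setminus\{0,1,\infty\}$.
\end{prop}

\begin{proof}
We use three standard facts about hypergeometric local systems \cite[Chapters 3, 5 and 8]{Katz}. We describe such a system by its type $(\alpha;\beta)$, the lists of its exponents modulo $\Z$ at $0$ and at $\infty$. At the remaining singular point its monodromy is a pseudoreflection.
\begin{itemize}
\item If the two lists are disjoint, the system is irreducible and is determined by its type and its singular point.
\item Multiplicative convolution concatenates the lists and multiplies the singular points.
\item After semisimplification, an exponent common to both lists splits off as a constituent of rank one.
\end{itemize}

The system $\mathcal E$ has type $(0,0;\frac16,\frac56)$ and singular point $-4$. The pullback of $\rho_{n,k}$ under inversion has type $(\frac kn,-\frac kn;0,\frac12)$ and singular point $-\frac14$. The stalk at $u$ of their convolution is
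\[
H^1_c\bigl(\mathbb G_m,\ j_*(\mathcal E(s)\otimes\rho_{n,k}(s/u))\bigr).
\]
The convolution has one constituent of rank one, and one irreducible constituent of rank three, with singular point $u=1$ and type
\begin{equation}\label{eq:type}
\Bigl(0,\ \frac kn,\ -\frac kn\,;\ \frac12,\ \frac16,\ \frac56\Bigr).
\end{equation}
It surjects onto the $k$th summand of $W_n\otimes\C$. The kernel is the sum of the spaces of local monodromy invariants at $s=0$ and $s=\infty$, which have dimensions $1$ and $0$. So this summand is the hypergeometric system of type \eqref{eq:type}.

On the other side, $\mathbf B^0\otimes\C$ is a sum of $d$ systems of rank three, also indexed by $k\in(\Z/n)^\times/\pm1$. The eigenvalues of the $k$th one at $t=0,\infty,1$ are
\[
(1,-1,-1),\qquad(1,\zeta_3,\zeta_3^{-1}),\qquad(1,\zeta_n^k,\zeta_n^{-k}).
\]
After twisting by $\eta$, the monodromy at $t=0$, that is at $u=1$, is a reflection, and the type is \eqref{eq:type}. The rational local systems $W_n$ and $\mathbf B^0\otimes\eta$ are therefore isomorphic over $\C$, and hence over $\Q$.

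The $d$ summands are irreducible, pairwise non-isomorphic, and defined over the real numbers. A polarizable complex variation on an irreducible local system is unique up to a shift of the bigrading \cite{Deligne}. For real variations of weight zero the shift must vanish. So the isomorphism of local systems respects the Hodge structures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
At a point that is not CM, the Hodge group is the image of $G$, and $\mathbf B^0$ is an irreducible Hodge structure with endomorphism field $K$. By Proposition \ref{prop:VHS}, the transcendental part is all of $W_n$. This proves i).

For ii), we argue as in \cite{Galluzzi}. The cup product on $W_n\cong\mathbf B^0$ is invariant under monodromy, hence under $G$. Since $G$ is simply connected, its action lifts to the spin group of $W_n$. The Kuga--Satake Hodge structure is the one defined by the resulting action of $G$ on the even Clifford algebra by left multiplication.

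Over $\C$, the space $W_n$ is the orthogonal sum of the adjoint representations of the $d$ factors. The Clifford algebra of the $i$th summand is $V_i^{\oplus4}$ as a representation of the $i$th factor. So the even Clifford algebra of $W_n$ is a multiple of $V_1\otimes\cdots\otimes V_d$. It has dimension $2^{3d-1}$, and is therefore isomorphic over $\Q$ to $V^{\oplus2^{2d-1}}$. The Kuga--Satake variety is thus isogenous to $A_{n,t}^{2^{2d-1}}$.
\end{proof}

\section{Further questions}\label{sec:future}

\subsection{Other curves of Mumford type}

Propositions \ref{prop:MY} and \ref{prop:koszul} hold for every Shimura curve of Mumford type in $T_{16}$, but they do not contradict each other in general. For instance, they allow $a=b=0$ and $h=9\ell/2$ with all Clifford indices equal to $7$. The proof of Theorem \ref{thm:torelli} uses the fact that the elliptic point of order $2$ alone forces $h\geq33\ell/5$.

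We do not know whether $T_{16}$ contains another curve of Mumford type, or whether $\calX_7$ and $\calX_9$ are the only ones in $T_4$.

\subsection{Cycles}

Theorem \ref{thm:K3} is a statement about Hodge structures, and we have not shown that the Kuga--Satake correspondence is algebraic. For $n=7,9$ both $S_{n,t}$ and $C_{n,t}$ are now given by equations, so one can look for an explicit correspondence between $S_{n,t}$ and $C_{n,t}\times C_{n,t}$.

\end{document}
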